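# Parabolic entire minimal graphs from a packing of horodiscs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet, Rodríguez and Rosenberg proved that every complete orientable hyperbolic surface of finite topology carries an entire minimal graph of parabolic conformal type. We give a short proof. We write down one Lipschitz function from a packing of horodiscs, use it to prescribe Neumann data on a compact exhaustion, and pass to the limit. The proof uses no Jenkins–Serrin theory and no divergence lines. It also shows that the graph has area growth $O(R^2\log R)$.

## 1. Introduction

A surface is *parabolic* if every bounded subharmonic function on it is constant. All surfaces below are connected and oriented.

**Theorem.** *Let $\Sigma$ be a complete hyperbolic surface of finite topology. There is a solution $u$ of the minimal surface equation on all of $\Sigma$ whose graph $S\subset\Sigma\times\mathbb R$ is parabolic. Hence the vertical projection is a harmonic diffeomorphism from a parabolic surface onto $\Sigma$.*

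*Moreover, the intrinsic balls of $S$ about a fixed point satisfy*
$$\operatorname{Area}B(R)\le CR^2\log R\qquad(R\ge2).\tag{1}$$

**Previous work.** Apart from (1), this is the main theorem of Mazet, Rodríguez and Rosenberg [MRR]. The case $\Sigma=\mathbb H^2$ is due to Collin and Rosenberg [CR], and it disproved a conjecture of Schoen. Gálvez and Rosenberg [GR] extended that case to Hadamard surfaces with curvature bounded above by a negative constant. Leguil and Rosenberg [LR] treated annuli.

I know of no proof of the general theorem other than that of [MRR], which follows the scheme of [CR]:

1. Prove a Jenkins–Serrin theorem, with boundary values $\pm\infty$, on ideal polygonal domains. In [MRR] this rests on the theory of divergence lines.
2. Show that the resulting graphs are parabolic.
3. Enlarge the domain by perturbed ideal squares, and verify the Jenkins–Serrin inequalities for all inscribed polygons.
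4. Show, by a second analysis of divergence lines, that the new solution is close to the old one.
5. Iterate, keeping track of conformal moduli.

**What is new.** We solve only Neumann problems on compact domains, with data that are all fixed in advance. The only induction is an elementary insertion of horodiscs. The estimate (1), which is not in [MRR], is a by-product.

The idea is as follows. The conjugate function $\psi$ of a minimal graph is $1$-Lipschitz, and the graph is steep where $|d\psi|$ is close to $1$. Suppose a function $\varphi$ increases at almost unit speed along a geodesic. Then any $1$-Lipschitz function that agrees with $\varphi$ near both ends of the geodesic is close to $\varphi$ along all of it. So one choice of data at infinity controls $\psi$ on infinitely many nested ideal polygons at once. This control gives both the convergence and the parabolicity.

**Borrowed ideas.** Attaching an ideal quadrilateral to every edge comes from [CR]. The use of the conjugate function is classical; see [JS]. Lemma 2 is a version of the vector field criterion for capillary surfaces; see [Fi]. The final area computation is of the kind used for Scherk graphs in [MN] and [MRR]. No result of these papers is assumed.

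## 2. Preliminaries

For a function $u$ on a Riemannian surface $(M,g)$, put
$$W_u=\sqrt{1+|du|^2},\qquad \alpha_u=\frac{*du}{W_u},\qquad g_u=g+du^2 .$$
We identify the graph of $u$ with $(M,g_u)$ and write $B_u(x,\rho)$ for its open balls. Its area element is $W_u\,dA$, and $g\le g_u\le W_u^2g$. We have
$$|\alpha_u|^2=1-W_u^{-2},\qquad du\wedge\alpha_u=(W_u-W_u^{-1})\,dA.\tag{2}$$
The minimal surface equation is $d\alpha_u=0$, and a *solution* means a solution of this equation. We write $|X|$ for the $g$-area of a set $X$.

Besides elliptic regularity, we use three standard facts.

**(A) Dirichlet problem** ([ARS, Theorem 1]). On a compact Riemannian surface $D$ with nonempty smooth strictly convex boundary, any smooth boundary values are attained by a solution in $C^2(D)$.

**(B) Interior estimates.** Let $M$ be a Riemannian surface without boundary, not necessarily complete, and let $K\subset M$ be compact. There are $L,\rho_0>0$ such that every solution $u$ on $M$ satisfies
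$$|d\log W_u|_{g_u}(x)\le L,\qquad \int_{B_u(x,\rho)}W_u\,dA\ge\rho^2\qquad(x\in K,\ 0<\rho\le\rho_0).$$

This is the usual consequence of Schoen's curvature estimate. The function $1/W_u$ is a positive solution of the Jacobi equation, so the graph is stable [FS]. By [Sc] or [RST], its second fundamental form is bounded over a neighbourhood of $K$, independently of $u$. So on a uniform scale it is a graph over its tangent plane, with uniformly bounded derivatives. This gives the second inequality. The first follows from the linear Harnack inequality and the interior gradient estimate for the Jacobi equation.

**(C) Area criterion** ([Gr, §7]). A complete Riemannian surface with $\int^\infty R\,dR/\operatorname{Area}B(R)=\infty$ is parabolic.

**Lemma 1.** *Let $u_j$ be solutions on a surface $M$ without boundary, with $\sup_j\int_KW_{u_j}\,dA<\infty$ for every compact $K$. After adding constants, a subsequence converges smoothly on compact sets to a solution.*

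*Proof.* Let $K$ be compact and connected with $|K|>0$, and let $K'$ be a compact neighbourhood of $K$. Take $L,\rho_0$ from (B) for $K'$. Fix $\rho\le\rho_0$ so that the $\rho$-neighbourhood of $K$ lies in $K'$.

Suppose $\log W_{u_j}$ oscillates by at least $2L\rho m$ on $K$, where $m$ is an integer. Choose $m+1$ points of $K$ at which its values are spaced by $2L\rho$. By (B), the $g_{u_j}$-balls of radius $\rho$ about these points are disjoint, and $(m+1)\rho^2\le\int_{K'}W_{u_j}\,dA$.

So the oscillation is bounded independently of $j$. So is $\min_KW_{u_j}\le|K|^{-1}\int_KW_{u_j}\,dA$. The gradients are therefore locally uniformly bounded, and elliptic regularity finishes the proof. ∎

**Lemma 2 (Neumann problem).** *Let $D$ be as in (A), and let $\varphi$ be Lipschitz on $D$ with $|d\varphi|\le\lambda<1$. There is a solution $u$ on the interior of $D$ such that*
$$\int_Dd\zeta\wedge(\alpha_u-d\varphi)=0\qquad\text{for all }\zeta\in C^\infty(D).\tag{3}$$

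*Proof.* For $v\in C^1(D)$ let
$$J(v)=\int_D\big(W_v\,dA-dv\wedge d\varphi\big)\ \ge\ (1-\lambda)\int_DW_v\,dA .$$
Take a minimizing sequence of smooth functions. Using (A), replace each by the solution $u_j$ with the same boundary values. This does not increase the first term of $J$, by convexity. It does not change the second, by Stokes' theorem. So $J(u_j)\to\inf J$, and by Lemma 1 we may assume that $u_j\to u$ in the interior.

The Hessian of $p\mapsto\sqrt{1+|p|^2}$ is at most the identity. Hence, for $s\in\mathbb R$,
$$\inf J\le J(u_j+s\zeta)\le J(u_j)+s\int_Dd\zeta\wedge(\alpha_{u_j}-d\varphi)+\frac{s^2}2\int_D|d\zeta|^2dA .$$
Let $j\to\infty$, using $|\alpha_{u_j}|\le1$ and dominated convergence. Then divide by $|s|$ and let $s\to0$ from both sides. ∎

## 3. The data at infinity

Outside a compact set, $\Sigma$ is a finite disjoint union of ends $(r_0,\infty)\times S^1$ with metrics $dr^2+w(r)^2d\vartheta^2$. In a *cusp*, $w$ is a multiple of $e^{-r}$. In a *flaring end*, $w$ is a multiple of $\cosh r$, $\sinh r$ or $e^r$. The last two cases occur for $\mathbb H^2$ and for its quotient by a parabolic translation.

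If there is no flaring end, then $\Sigma$ has finite area and $u=0$ proves the Theorem, by (C). From now on we assume that there is a flaring end. Put
$$R_n=\exp(3^n),\qquad\delta_n=\exp(-R_n^2)\qquad(n\ge0).$$

**Proposition 3.** *There are a $1$-Lipschitz function $\varphi$ on $\Sigma$ and open sets $\Omega_0\subset\Omega_1\subset\cdots$ with union $\Sigma$, with the following properties.*

**(i)** *$\operatorname{ess\,sup}_K|d\varphi|<1$ for every compact $K$.*

**(ii)** *$\partial\Omega_n$ consists of $O(3^n)$ proper complete geodesics, called edges, which lie in the flaring ends. Also $|\Omega_n|=O(3^n)$. Outside a compact set, $\Omega_n$ consists of the cusps and finitely many spikes between asymptotic edges.*

**(iii)** *Each edge of $\Omega_n$ has a unit speed parametrization $\gamma$ with*
$$t\le\varphi(\gamma(t))\le t+\delta_n\qquad(t\in\mathbb R).$$

*Proof.* In each flaring end we build, at stage $n$, a cyclic chain of disjoint closed horodiscs with alternating signs. The geodesic joining the centres of two consecutive horodiscs is an *edge*. We require that each edge runs for length $\delta_n$ between its two horodiscs, and cuts off from the end a closed half-plane that meets no other horodisc of the chain. These half-planes are to be disjoint.

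*Stage $0$.* Divide the end into $2m$ congruent sectors by rays $\vartheta=\text{const}$. In each sector take the horodisc centred at its ideal midpoint, at distance $\delta_0/2$ from its two sides. For large $m$, these horodiscs and the half-planes lie in the end.

Reflection in a side exchanges the two adjacent horodiscs, so their gap is $\delta_0$. Each half-plane lies between the mid-rays of two adjacent sectors, so it meets no third horodisc. Two adjacent sectors form a region isometric to a region of $\mathbb H^2$, and all later steps take place in these regions.

*From stage $n$ to stage $n+1$.* Write $\delta=\delta_n$ and $\delta'=\delta_{n+1}$, so that $0<\delta'<\delta<\frac12$. In the upper half-plane model, disjoint horodiscs of Euclidean diameters $d,d'$ based at $x,x'\in\mathbb R$ are at distance $\log\big((x-x')^2/dd'\big)$. If $d<1$, the first is at distance $\log(1/d)$ from $\{y\ge1\}$.

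Given an edge, choose coordinates in which its half-plane is $U=\{x\ge0\}$ and its horodiscs are $H_0$, of diameter $e^{-\delta}$ based at $0$, and $H_3=\{y\ge1\}$. Insert two horodiscs:

- $H_1$, of diameter $\frac12$, based at $x_1=\sqrt{e^{\delta'-\delta}/2}$;
- $H_2$, of diameter $e^{-\delta'}$, based at $x_2=x_1+\sqrt{1/2}$.

The three gaps in the chain $H_0,H_1,H_2,H_3$ all equal $\delta'$, and we continue the signs alternately. The spacings $x_1$ and $x_2-x_1$ lie in $(\frac12,1)$, while $H_0,H_1,H_2$ have Euclidean radii less than $\frac12$. Hence the four horodiscs are disjoint, and $H_1,H_2\subset U$.

The new half-planes are the half-discs over $[0,x_1]$ and $[x_1,x_2]$, and $\{x\ge x_2\}$. By the same inequalities, each meets only its own two horodiscs. Doing this for every edge gives stage $n+1$.

Let $\Omega_n$ be the complement in $\Sigma$ of all the half-planes of stage $n$. Each step replaces every edge by three and adds, for each old edge, an ideal quadrilateral of area $2\pi$. This proves (ii).

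*The function.* A horodisc that meets a compact set contains a unit disc lying within distance $2$ of that set. Our horodiscs are disjoint, so by comparing areas they form a locally finite family. The unions $P_+$ and $P_-$ of all positive and all negative horodiscs are therefore disjoint closed sets.

The signed distance functions
$$a=d(\cdot,\Sigma\setminus P_+)-d(\cdot,P_+),\qquad b=d(\cdot,P_-)-d(\cdot,\Sigma\setminus P_-)$$
are $1$-Lipschitz, and $a<b$ everywhere. Indeed, $a<0<b$ outside $P_+\cup P_-$, and a shortest path from a point of $P_\pm$ to $P_\mp$ leaves $P_\pm$ strictly before it arrives. Define $\varphi$ by
$$\tanh\varphi=\tfrac12(\tanh a+\tanh b).$$
Then $a<\varphi<b$. With $\sigma=\tanh a$ and $\tau=\tanh b$, the chain rule gives
$$|d\varphi|\le\frac{1-\frac12(\sigma^2+\tau^2)}{1-\frac14(\sigma+\tau)^2}\qquad\text{a.e.}$$
The right side is continuous, and it is less than $1$ because $\sigma\ne\tau$. This proves (i).

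Parametrize an edge of stage $n$ so that it leaves its negative horodisc at $t=-\delta_n$ and enters its positive one at $t=0$. For $t\ge0$ the ball of radius $t$ about $\gamma(t)$ lies in $P_+$, so $a(\gamma(t))\ge t$. Since $a$ is $1$-Lipschitz, this inequality holds for all $t$. In the same way $b(\gamma(t))\le t+\delta_n$. This proves (iii).

*Exhaustion.* Let $K$ be a connected compact set meeting $\Omega_0$. If an edge of stage $n$ meets $K$, then by (iii) both of its horodiscs come within distance $\max_K|\varphi|+2$ of $K$. At least one of them was created at stage $n$. By local finiteness this happens for only finitely many $n$. So $K\subset\Omega_n$ for large $n$. ∎

## 4. Proof of the Theorem

For large integers $k$, let $D_k$ be $\Sigma$ with the part $r>k$ of every end removed. Its boundary is strictly convex in the flaring ends. In each cusp, multiply the metric of $D_k$ by a smooth factor $\ge1$ that equals $1$ for $r\le k-\frac12$ and has large outward derivative at $r=k$. This makes the whole boundary strictly convex and does not increase $|d\varphi|$. The metric is unchanged on $D_{k-1}$ and in the flaring ends.

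Let $u_k$ be given by Lemma 2 on $D_k$. Write $W_k=W_{u_k}$ and $\alpha_k=\alpha_{u_k}$.

### Step 1. Control along the edges

Extend $\alpha_k-d\varphi$ by zero outside $D_k$. By (3), this bounded $1$-form is closed on $\Sigma$ in the sense of distributions. It vanishes for $r>k$, so it has no period around any end. On each end it therefore equals $df_k$, where $f_k$ is locally Lipschitz and vanishes for $r\ge k$.

On a flaring end put $\psi_k=\varphi+f_k$. Then $d\psi_k$ is $\alpha_k$ inside $D_k$ and $d\varphi$ outside, so $|d\psi_k|\le1$.

Let $\gamma$ be an edge of $\Omega_n$. The function $\psi_k(\gamma(t))-t$ is nonincreasing. For large $|t|$ it equals $\varphi(\gamma(t))-t$, which lies in $[0,\delta_n]$ by (iii). So it lies in $[0,\delta_n]$ for every $t$. Hence, for all $k$ and $n$,
$$|f_k|\le\delta_n\quad\text{on }\partial\Omega_n.\tag{4}$$
Inside $D_k$, this function decreases at the rate $1-\alpha_k(\gamma')$, which is at least $\frac12W_k^{-2}$ by (2). So we also have
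$$\int_{\gamma\cap \operatorname{int}D_k}W_k^{-2}\,dt\le2\delta_n.\tag{5}$$

### Step 2. Convergence

Fix $K=D_m$. We bound $\int_KW_k\,dA$ independently of $k$.

Choose $\chi\in C_c^\infty(\Sigma)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. By (i) there is $\varepsilon>0$ such that
$$|d\varphi|+\varepsilon|d\chi|\le1-\varepsilon\quad\text{a.e. on }\operatorname{supp}\chi .$$
Choose $n$ with $\operatorname{supp}\chi\subset\Omega_n$ and $3\delta_n<\varepsilon$. Cut the cusps and spikes off $\overline{\Omega_n}$, far out, along horocyclic curves of length at most $\delta_n$. This leaves a compact domain $Q$, independent of $k$, whose interior contains $\operatorname{supp}\chi$.

Let $k$ be so large that $Q\subset\operatorname{int}D_{k-1}$. In each cusp, add a constant to $f_k$ so that it vanishes at a point of $\partial Q$. Since $|df_k|\le2$ near $\partial Q$, (4) gives
$$|f_k|\le3\delta_n<\varepsilon\quad\text{on all of }\partial Q .$$

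Now truncate $f_k$. On the ends put
$$h=\max\big\{-\varepsilon(1-\chi),\ \min\{f_k,\ \varepsilon(1-\chi)\}\big\}.$$
This vanishes where $\chi=1$, so it extends by zero to a Lipschitz function on $Q$. Consider the exact form $\beta=d(\varphi+h)$ on $Q$.

- Almost everywhere, $\beta$ equals $\alpha_k$ or $d\varphi\pm\varepsilon\,d\chi$. So $|\beta|\le1$.
- On $K$ we have $\beta=d\varphi$, so $|\beta|\le1-\varepsilon$.
- Near $\partial Q$ we have $h=f_k$, so $\beta=\alpha_k$.

Thus $\alpha_k-\beta$ is closed and vanishes near $\partial Q$, and Stokes' theorem gives $\int_Qdu_k\wedge(\alpha_k-\beta)=0$. Using (2), we obtain
$$\varepsilon\int_KW_k\,dA\le\int_Q\big(W_k\,dA-du_k\wedge\beta\big)=\int_Q\big(W_k\,dA-du_k\wedge\alpha_k\big)=\int_Q\frac{dA}{W_k}\le|Q| .$$

By Lemma 1 and a diagonal argument, after adding constants a subsequence of $(u_k)$ converges smoothly on compact sets to a solution $u$ on $\Sigma$. Fix $o\in\Omega_0$ and normalize $u(o)=0$. Write $W=W_u$, $\alpha=\alpha_u$ and $B(R)=B_u(o,R)$.

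### Step 3. The ball $B(R_n)$ lies in $\Omega_n$ for large $n$

Lift $u$ to $\mathbb H^2$. Since $\mathbb H^2$ is homogeneous, (B) gives a single constant $L$ with $|d\log W|_{g_u}\le L$ everywhere. Hence
$$\log W\le\log W(o)+LR_n\quad\text{on }B(R_n).\tag{6}$$
Since $g_u\le W^2g$, we also have $|d(1/W)|_g\le W\,|d(1/W)|_{g_u}\le L$.

Suppose $1/W=s$ at a point of an edge $\gamma$ of $\Omega_n$. This Lipschitz bound and the limit of (5) give
$$\frac{2s^3}{3L}=2\int_0^{s/L}(s-Lt)^2\,dt\le\int_\gamma W^{-2}\,dt\le2\delta_n .$$
Therefore
$$\log W\ge\tfrac13\big(R_n^2-\log(3L)\big)\quad\text{on }\partial\Omega_n.\tag{7}$$
For large $n$, (6) and (7) show that $B(R_n)$ misses $\partial\Omega_n$. The ball is connected and contains $o$, so $B(R_n)\subset\Omega_n$.

### Step 4. Area growth

Let $R$ be large, and choose $n$ with $R_{n-1}<R\le R_n$. Then $B(R)\subset\Omega_n$ and $3^n<3\log R$.

Let $v$ be $u$ truncated to $[-R,R]$. Let $\eta:\Sigma\to[0,1]$ be $1$-Lipschitz, equal to $1$ on the $g$-ball of radius $R$ about $o$ and to $0$ outside the $g$-ball of radius $R+1$. On $B(R)$ we have $v=u$ and $\eta=1$. Also $dv\wedge\alpha\ge0$ almost everywhere. By (2) and Stokes' theorem,
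$$\begin{aligned}
\int_{B(R)}W\,dA&\le|\Omega_n|+\int_{\Omega_n}\eta\,dv\wedge\alpha\\
&=|\Omega_n|-\int_{\Omega_n}v\,d\eta\wedge\alpha+\int_{\partial\Omega_n}\eta v\,\alpha\\
&\le(1+R)\,|\Omega_n|+R\cdot\operatorname{length}(\partial\Omega_n\cap\operatorname{supp}\eta).
\end{aligned}$$
On $\operatorname{supp}\eta$ we have $|\varphi-\varphi(o)|\le R+1$. So by (iii) each edge has length at most $2R+3$ there. By (ii), the right side is $O(3^nR^2)=O(R^2\log R)$. This proves (1).

The graph $S$ is complete because $g_u\ge g$. Since $\int^\infty dR/(R\log R)=\infty$, it is parabolic by (C). Finally, the inclusion of a minimal surface in $\Sigma\times\mathbb R$ is a harmonic map, and hence so is its first component, the diffeomorphism $S\to\Sigma$. ∎

**Remark.** In (1), $\log R$ can be replaced by any positive, nondecreasing, unbounded function $\omega(R)$. Choose $1\le R_0<R_1<\cdots$ tending to infinity with $\omega(R_n)\ge3^n$, and leave the rest of the proof unchanged.
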